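\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\qsym{\mathrm{QSym}}
\def\nsym{\mathrm{NSym}}
\def\ncqsym{\mathrm{NCQSym}}
\def\cA{\mathcal{A}}
\def\cR{\mathcal{R}}
\def\fm{\mathfrak{m}}
\def\QQ{\mathbb{Q}}

\title{Powersum Generators and the Rigidity of $P$-partition Enumerators of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use the powersum generators of the quasisymmetric functions to study when two trees have the same $(P,\omega)$-partition enumerator. Appending a variable turns $\qsym$ into a ring of nested sums, and we prove a Liouville type theorem which says that certain sums indexed by trees do not telescope. This gives a rigidity theorem for all labeled trees: two trees on $n$ vertices with equal enumerators and a common branch of at least $(n-1)/2$ vertices are isomorphic, and this bound is best possible. As applications we answer the question of Hasebe and Tsujie, whether the enumerator distinguishes oriented trees, for two new families of trees. The question in general remains open.
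\end{abstract}

\section{Introduction}

The Hopf algebra of quasisymmetric functions, denoted $\qsym$, grew out of the enumeration of $P$-partitions \cite{Gessel}. A labeling $\omega$ of a finite poset $P$ makes each edge of its Hasse diagram either weak or strict. A \textit{$(P,\omega)$-partition} is a map $f$ from $P$ to the positive integers that increases weakly up the weak edges and strictly up the strict edges. We suppress $\omega$ and write the enumerator as
\begin{equation}\label{eqn:K}
K_P=\sum_f\prod_{u\in P}x_{f(u)}.
\end{equation}
A \textit{labeled tree} is a labeled poset whose Hasse diagram is a tree, and an \textit{oriented tree} is a labeled tree with only weak edges. Isomorphisms must preserve both the order and the two kinds of edges. Different labeled trees can have the same enumerator. For example, the paths
\[
f_1\le f_2>f_3\le f_4\le f_5\qquad\text{and}\qquad f_1\le f_2\le f_3>f_4\le f_5
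\]
both give $h_2h_3-h_5$. Equalities among ribbons such as these are classified in \cite{BTvW}, and the problem for general labeled posets is studied in \cite{MW}.

No such equality is known for oriented trees. Hasebe and Tsujie asked whether the enumerator distinguishes them \cite[Problem 6.1]{HT}. Aval, Djenabou and McNamara conjectured that it does, and checked this up to $11$ vertices \cite{ADM}. The conjecture would imply that the chromatic quasisymmetric function distinguishes oriented trees, which is a question from \cite{AS} and an analogue of Stanley's question on the chromatic symmetric function \cite{Stanley}. It is known for trees with a least element \cite{HT}, and more generally for series-parallel posets \cite{LW}. The second result uses the quasisymmetric powersums of type 1 from \cite{BDHMN}. Both results restrict the shape of the entire tree.

In this paper we prove a theorem that applies to trees of every shape, with any pattern of strict and weak edges. Suppose that two labeled trees have some branches in common at a vertex, and that these branches together are at least as large as each remaining branch. Theorem \ref{thm:rigid} says that if the enumerators are equal, then the trees are isomorphic. In particular, no operation that leaves a branch containing half of a tree untouched can produce a counterexample to the conjecture. The statement is in Section \ref{sec:pointed}, along with examples showing that it is sharp.

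The proof uses the powersum basis of Lazzeroni \cite{Lazzeroni}, found independently in \cite{AWvW}, to present $\qsym$ as a polynomial ring with a family of derivations. Any powersum basis with a shuffle product would serve. In Section \ref{sec:liouville} we treat this ring as a tower of nested sums and prove the main tool, a bound on which sums can telescope. Eliminating the top generator of such a tower is the method of Karr \cite{Karr}; see \cite{AbS} for its use on quasi-shuffle algebras and \cite{PS} for sums over an unspecified sequence. Theorem \ref{thm:rigid} is proved in Section \ref{sec:proof}.

In Section \ref{sec:families} we give two applications. Oriented trees are distinguished from one another when they have a vertex whose branch sizes do not grow too fast, whatever the branches are. An oriented tree is distinguished from all labeled trees when it has a unique largest principal ideal and this ideal is off center. We do not settle the full conjecture. Section \ref{sec:other} describes what is missing and relates our results to other algebras.

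\section{Preliminaries for QSym}

We work over $\QQ$. Let $\qsym_d$ be the homogeneous part of degree $d$, let $\fm$ be the ideal spanned by the parts of positive degree, and let $\varepsilon$ be the counit. For a composition $\alpha=(a_1,\ldots,a_l)$ the monomial function is
\[
M_\alpha=\sum_{i_1<\cdots<i_l}x_{i_1}^{a_1}\cdots x_{i_l}^{a_l}.
\]
A quasisymmetric function can be evaluated on any totally ordered alphabet. The coproduct $\Delta$ is evaluation on an alphabet $X$ followed by an alphabet $Y$.

\subsection{Powersum Generators}

The scaled powersums $\widetilde P_\alpha$ multiply by the shuffle product \cite[Corollary 1]{Lazzeroni}. A shuffle algebra over $\QQ$ is freely generated by its Lyndon words \cite{Radford}. Hence $\qsym$ is the polynomial ring on the $\widetilde P_\alpha$ with $\alpha$ Lyndon; this argument goes back to \cite{MR}. We call these elements the \textit{generators}.

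Let $\cA_k$ be the subalgebra generated by the generators of degree at most $k$, so that $\cA_0=\QQ$. It contains $\qsym_d$ for $d\le k$, and its homogeneous elements of degree greater than $k$ lie in $\fm^2$. For $d\ge1$ we have
\begin{equation}\label{eqn:dec}
\fm^2\cap\qsym_d=\cA_{d-1}\cap\qsym_d .
\end{equation}

\begin{definition}
A \textit{primitive of degree $d\geq1$} is a linear functional $\xi$ on $\qsym$ that vanishes on $\fm^2$ and on $\qsym_e$ for $e\ne d$. We put $\partial_\xi=(\xi\otimes\mathrm{id})\Delta$.
\end{definition}

These are the homogeneous primitive elements of the dual Hopf algebra $\nsym$.

\begin{lemma}\label{lem:der}
Let $\xi$ be a primitive of degree $d$.
\begin{enumerate}
\item The map $\partial_\xi$ is a derivation that lowers degree by $d$. It preserves each $\cA_k$ and vanishes on $\cA_{d-1}$.
\item Any basis $z_1,\ldots,z_N$ of $\qsym_d$ modulo $\fm^2$ can replace the generators of degree $d$. On $\cA_d=\cA_{d-1}[z_1,\ldots,z_N]$ we have $\partial_\xi=\sum_i\xi(z_i)\,\partial/\partial z_i$.
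\item An element of $\qsym$ lies in $\cA_k$ if and only if it is killed by $\partial_\eta$ for every primitive $\eta$ of degree greater than $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\xi(fg)=\xi(f)\varepsilon(g)+\varepsilon(f)\xi(g)$, and $\Delta$ is a graded algebra map. So $\partial_\xi$ is a derivation of degree $-d$, and the rest of (1) follows by applying it to generators. By \eqref{eqn:dec}, the $z_i$ differ from the generators of degree $d$ by an invertible linear change and by elements of $\cA_{d-1}$. Since $\partial_\xi z_i=\xi(z_i)$, this gives (2). One direction of (3) is in (1). For the other, if $f\notin\cA_k$, choose $e>k$ least with $f\in\cA_e$. By (2), some primitive of degree $e$ does not kill $f$.
\end{proof}

\subsection{Appending a Variable}

Let $x$ be a new variable of degree $1$. For $f\in\qsym$, let $f^+\in\qsym[x]$ be the value of $f$ on the alphabet $x_1<x_2<\cdots<x$, and let
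\[
\nabla f=f^+-f .
\]
The map $f\mapsto f^+$ is a graded algebra map, so it sends $\cA_k$ into $\cA_k[x]$. We extend $\partial_\xi$ to $\qsym[x]$ by $\partial_\xi x=0$.

\begin{lemma}\label{lem:nabla}
The following hold.
\begin{enumerate}
\item The kernel of $\nabla$ is $\QQ$, and $\nabla$ restricts to a bijection $\fm\to x\,\qsym[x]$.
\item Each $\partial_\xi$ commutes with $f\mapsto f^+$, and hence with $\nabla$.
\item If $F\in\fm^2$ and $\nabla F\in\cA_k[x]$, then $F\in\cA_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\nabla M_{(a_1,\ldots,a_l)}=M_{(a_1,\ldots,a_{l-1})}\,x^{a_l}$. The element $f^+$ comes from $\Delta f$ by evaluating the right factor on the single letter $x$, while $\partial_\xi$ acts on the left factor. Thus (2) is coassociativity. For (3), let $\xi$ have degree greater than $k$. Then $\nabla\partial_\xi F=\partial_\xi\nabla F=0$, so $\partial_\xi F$ is constant. This constant is $\varepsilon(\partial_\xi F)=\xi(F)=0$, and Lemma \ref{lem:der}(3) applies.
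\end{proof}

The inverse of the bijection in (1) is summation. If $Z$ is a totally ordered alphabet and $w\in x\,\qsym[x]$, then
\begin{equation}\label{eqn:sum}
(\nabla^{-1}w)(Z)=\sum_{z\in Z}w(Z_{<z},z).
\end{equation}

\section{Pointed Enumerators}\label{sec:pointed}

\subsection{Branches and the Rigidity Theorem}

\begin{definition}
A \textit{pointed tree} $t=(T,v)$ is a labeled tree with a chosen vertex, and $|t|$ is its number of vertices. Let $u$ be a neighbor of $v$. The \textit{branch} of $t$ at $u$ is the component of $T-v$ containing $u$, pointed at $u$, together with its \textit{type}. The type is the relation $\le$, $<$, $\ge$ or $>$ that the edge requires between $f(u)$ and $f(v)$, in this order.
\end{definition}

Branches are considered up to isomorphism. Two pointed trees are isomorphic exactly when they have the same multiset of branches. In an oriented tree only the types $\le$ and $\ge$ occur.

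\begin{theorem}\label{thm:rigid}
Let $(T,v)$ and $(T',v')$ be pointed trees whose multisets of branches have a common submultiset with $c$ vertices in total. Suppose that no branch of either one has more than $c$ vertices. If $K_T=K_{T'}$, then $(T,v)\cong(T',v')$.
\end{theorem}

We prove this in Section \ref{sec:proof}.

\begin{corollary}\label{cor:half}
Let $T$ and $T'$ be labeled trees on $n$ vertices. Suppose that some branch with at least $(n-1)/2$ vertices occurs at a vertex of $T$ and at a vertex of $T'$. If $K_T=K_{T'}$, then $T\cong T'$.
\end{corollary}

\begin{proof}
If the common branch has $c$ vertices, then each other branch at those two vertices has at most $n-1-c\le c$.
\end{proof}

\begin{example}
Neither bound can be lowered. For the corollary, let $n=2a+1$ with $a\ge2$, and consider the paths
\[
f_1\le\cdots\le f_a>f_{a+1}\le\cdots\le f_n,\qquad
f_1\le\cdots\le f_{a+1}>f_{a+2}\le\cdots\le f_n .
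\]
Both have enumerator $h_ah_{a+1}-h_n$. They are not isomorphic, since the top of the strict edge lies in a weak chain of size $a$ in one and $a+1$ in the other. Their first $a-1=(n-3)/2$ vertices form a common branch.

For the theorem, join $v$ to $v'$ by an edge and attach the same branch of size $c$ to each. The resulting tree, pointed at $v$ and at $v'$, gives two pointed trees with largest branch of size $c+1$. They are not isomorphic because those largest branches have different types.
\end{example}

\subsection{The Pointed Enumerator}

Let $P$ be any labeled poset and $v\in P$. Take the alphabet consisting of $X$, then the letter $x$, then $Y$, and identify each value of a $(P,\omega)$-partition with its variable.

\begin{definition}
The \textit{pointed enumerator} $W_{(P,v)}$ is the part of $K_P(X,x,Y)$ that comes from the maps with $f(v)=x$. It lies in $\cR=\qsym(X)\otimes\QQ[x]\otimes\qsym(Y)$.
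\end{definition}

This is an analogue of the rooted chromatic function of \cite{LoW}. It is convenient to change coordinates on $\cR$ by the graded algebra map
\[
\qsym\otimes\qsym[x]\longrightarrow\cR,\qquad a\otimes w\longmapsto a(X,x,Y)\,w(X,x).
\]
For homogeneous $a$, the element $a(X,x,Y)$ equals $a(Y)$ plus terms of lower degree in $Y$. So the map is an isomorphism, and from now on we identify the two rings. The \textit{inner degree} of $a\otimes w$ is the degree of $w$. We let $^+$, $\nabla$ and $\nabla^{-1}$ act on the second factor. Since $x$ divides $W_{(P,v)}$, we can define
\[
H_{(P,v)}=\nabla^{-1}W_{(P,v)}\in\qsym\otimes\fm .
\]

\begin{proposition}\label{prp:H}
The element $H_{(P,v)}$ is the part of $K_P(X,x,Y)$ with $f(v)<x$, and $H_{(P,v)}^+$ is the part with $f(v)\le x$. Multiplying the two tensor factors of $H_{(P,v)}$ gives $K_P$.
\end{proposition}

\begin{proof}
Write $W_{(P,v)}=\sum_ia_i\otimes w_i$. For any ordered alphabet $Z$ and any $z\in Z$, the part of $K_P(Z)$ with $f(v)=z$ is $\sum_ia_i(Z)\,w_i(Z_{<z},z)$. By \eqref{eqn:sum}, summing over $z$ in an initial segment $I$ of $Z$ gives $\sum_ia_i(Z)\,(\nabla^{-1}w_i)(I)$. The three claims are the cases $I=X$, $I=(X,x)$ and $I=Z$, where $Z=(X,x,Y)$.
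\end{proof}

Once $f(v)=x$ is fixed, the components left by deleting $v$ from the Hasse diagram receive their values independently. Therefore
\begin{equation}\label{eqn:W}
W_{(P,v)}=(1\otimes x)\prod_b\mu_b ,
\end{equation}
with one factor for each component $b$. The factor $\mu_b$ is homogeneous of degree $|b|$, so it lies in $\cA_{|b|}\otimes\cA_{|b|}[x]$.

\subsection{The Summand of a Tree}

For a branch $b$ of a pointed tree, Proposition \ref{prp:H} gives $\mu_b$ as in the first row of the following table. Here $K_b$ and $H_b$ refer to $b$ as a pointed tree.
\begin{equation}\label{eqn:table}
\begin{array}{c|cccc}
\text{type of }b&\le&<&\ge&>\\ \hline
\mu_b&H_b^+&H_b&K_b\otimes1-H_b&K_b\otimes1-H_b^+\\[2pt]
m_b&G_b^+&G_b&-G_b&-G_b^+
\end{array}
\end{equation}

\begin{definition}
For a pointed tree $t$, define its \textit{summand} $w_t\in\qsym[x]$ and its \textit{sum} $G_t\in\qsym$ recursively by
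\[
w_t=x\prod_bm_b,\qquad G_t=\nabla^{-1}w_t,
\]
where $b$ runs over the branches of $t$ and $m_b$ is given by \eqref{eqn:table}.
\end{definition}

Both are nonzero and homogeneous of degree $|t|$. By induction, applying $\varepsilon$ to the first tensor factor sends $W_t$, $H_t$ and $\mu_b$ to $w_t$, $G_t$ and $m_b$. In other words, $1\otimes w_t$ is the part of $W_t$ of highest inner degree, and $H_t-1\otimes G_t\in\fm\otimes\fm$. By Proposition \ref{prp:H},
\begin{equation}\label{eqn:KG}
K_T-G_{(T,v)}\in\fm^2\qquad\text{for every }v\in T.
\end{equation}

\begin{example}
A single vertex has $w=x$ and $G=M_1$. Let $T$ be a weak edge with $u$ below $v$. Then
\[
W_{(T,v)}=1\otimes x(M_1+x),\qquad W_{(T,u)}=M_1\otimes x-1\otimes xM_1 .
\]
Thus $G_{(T,v)}=M_{11}+M_2=K_T$, while $G_{(T,u)}=-M_{11}=K_T-M_1^2$.
\end{example}

\section{A Liouville Theorem in QSym}\label{sec:liouville}

By \eqref{eqn:KG}, an equality $K_T=K_{T'}$ says that the difference of two summands telescopes to a polynomial in generators of lower degree. The next theorem limits this when the summands have a common factor. Divisibility is always meant in $\qsym[x]$.

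\begin{theorem}\label{thm:liouville}
Let $t$ be a pointed tree with $k$ vertices.
\begin{enumerate}
\item If $F\in\cA_{k-1}$ and $w_t$ divides $\nabla F$, then $F$ is constant.
\item $G_t\notin\fm^2$.
\item If $F\in\cA_k$ and either $G_t$ or $G_t^+$ divides $\nabla F$, then $F$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove the three parts in order, by induction on $k$. The hypotheses of (1) and (3) pass to the homogeneous components of $F$. So in those parts we suppose that $F$ is a homogeneous counterexample of least degree. Note that $\nabla F\neq0$.

(1) There is nothing to prove when $k=1$, as $\cA_0=\QQ$. Let $k>1$, let $b$ be a largest branch of $t$, and let $d=|b|$. Since $m_b$ divides $\nabla F$, part (3) for $b$ shows that $F\notin\cA_d$. By Lemma \ref{lem:der} there is a primitive $\xi$ of some degree $e$, with $d<e\le k-1$, such that $\partial_\xi F\ne0$.

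Now $w_t\in\cA_d[x]$ is killed by $\partial_\xi$, so $w_t$ divides $\partial_\xi\nabla F=\nabla\partial_\xi F$. Also $\partial_\xi F\in\cA_{k-1}$. By minimality $\partial_\xi F$ is a nonzero constant, so $F$ has degree $e<k$. Then $\nabla F$ cannot be divisible by $w_t$, which has degree $k$.

(2) If $G_t\in\fm^2$, then $G_t\in\cA_{k-1}$ by \eqref{eqn:dec}. Since $\nabla G_t=w_t\neq0$, this contradicts (1).

(3) Put $z=G_t$ and $w=w_t$, so that $z^+=z+w$ and $w\in x\,\cA_{k-1}[x]$. By (2) and Lemma \ref{lem:der}(2), we may take $z$ to be one of the generators of degree $k$.

Let $\xi$ be a primitive of degree $k$ with $\xi(z)=0$. Then $\partial_\xi$ kills both $z$ and $z^+$, so $\partial_\xi F$ satisfies the hypothesis and is constant by minimality. The element $\nabla F$ is divisible by $x$ and by one of $z$, $z^+$, and neither of these is divisible by $x$. Hence $F$ has degree at least $k+1$, and the constant $\partial_\xi F$ is zero. By Lemma \ref{lem:der}(2), no generator of degree $k$ other than $z$ occurs in $F$. So
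\[
F=\sum_{j\ge0}F_jz^j,\qquad
\nabla F=\sum_{j\ge0}\bigl(F_j^+(z+w)^j-F_jz^j\bigr),\qquad F_j\in\cA_{k-1}.
\]

The ring $\qsym[x]$ is a polynomial ring over $\cA_{k-1}[x]$ with $z$ as one of its variables. If $z$ divides $\nabla F$ we substitute $z=0$, and if $z^+$ divides $\nabla F$ we substitute $z=-w$. The results are, respectively,
\begin{equation}\label{eqn:descent}
\nabla F_0=-\sum_{j\ge1}F_j^+w^j\qquad\text{and}\qquad\nabla F_0=\sum_{j\ge1}F_j(-w)^j .
\end{equation}
In both cases $w$ divides $\nabla F_0$. By (1), $F_0$ is constant, so the right side of \eqref{eqn:descent} is zero. As $F$ is not constant, there is a least $j\ge1$ with $F_j\ne0$. Divide by $w^j$ and set $x=0$. This sends $w$ to $0$ and $F_j^+$ to $F_j$, and we get $F_j=0$, a contradiction.
\end{proof}

\begin{remark}
The theorem puts no bound on the degree of $F$. The bound on the generators is needed, since $F=G_t$ lies in $\cA_k$ and has $\nabla F=w_t$.
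\end{remark}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:proof}

We first recover $W$ from $K$, and then recover the pointed tree from $W$.

\subsection{Recovering the Pointed Enumerator}

For this step only the common branches have to be trees. In a pointed labeled poset $(P,v)$, call a component of the Hasse diagram minus $v$ a \textit{branch} if it is a tree joined to $v$ by a single edge. Its factor in \eqref{eqn:W} is still given by \eqref{eqn:table}.

\begin{theorem}\label{thm:pointed}
Let $(P,v)$ and $(P',v')$ be pointed labeled posets whose branches have a common submultiset with $c$ vertices in total. Suppose that deleting $v$ and $v'$ from the Hasse diagrams leaves no component with more than $c$ vertices. Then $K_P=K_{P'}$ if and only if $W_{(P,v)}=W_{(P',v')}$.
\end{theorem}

\begin{proof}
By Proposition \ref{prp:H}, the pointed enumerator determines the enumerator. Conversely, suppose that $K_P=K_{P'}$ and that $D=W_{(P,v)}-W_{(P',v')}$ is not zero. Let $s$ be the pointed tree whose branches are the common submultiset, so $|s|=c+1$. By \eqref{eqn:W}, $D$ lies in $\cA_c\otimes\cA_c[x]$ and is divisible by $W_s$.

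Let $j$ be the highest inner degree that occurs in $D$, and write the part of inner degree $j$ as
\[
\sum_ia_i\otimes u_i ,
\]
where the $a_i\in\cA_c$ are linearly independent and the $u_i\in\cA_c[x]$ are nonzero of degree $j$. Since $\cR$ is a domain, this part is divisible by the part of $W_s$ of highest inner degree, which is $1\otimes w_s$. So $w_s$ divides every $u_i$, and $j\ge c+1$.

Put $F_i=\nabla^{-1}u_i$. The other terms of $D$ have the form $a\otimes u$ with $a\in\cA_c\subseteq\cA_{j-1}$ and with $u$ of degree less than $j$. For these, $a\,\nabla^{-1}u\in\cA_{j-1}$. Thus Proposition \ref{prp:H} gives
\[
0=K_P-K_{P'}=\sum_ia_iF_i+E,\qquad E\in\cA_{j-1}.
\]
For any primitive $\xi$ of degree $j$, applying $\partial_\xi$ yields $\sum_i\xi(F_i)\,a_i=0$, and so $\xi(F_i)=0$. Hence each $F_i$ lies in $\fm^2$. By Lemma \ref{lem:nabla}(3), each $F_i$ lies in $\cA_c=\cA_{|s|-1}$. Theorem \ref{thm:liouville}(1) now says that $F_i$ is constant, which contradicts $u_i\ne0$.
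\end{proof}

\subsection{Recovering the Pointed Tree}

The second step combines irreducibility with induction on the branches, as is done in \cite{HT} and \cite{LW}.

\begin{proposition}\label{prp:unique}
Let $t$ and $t'$ be pointed trees.
\begin{enumerate}
\item $G_t$ is irreducible, and so are $m_b$ and $\mu_b$ for each branch $b$.
\item If $W_t$ is a scalar multiple of $W_{t'}$, then $t\cong t'$.
\item If $t$ and $t'$ are oriented and $G_t$ is a scalar multiple of $G_{t'}$, then $t\cong t'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A reducible homogeneous element is a product of two homogeneous elements of positive degree. So $G_t$ is irreducible by Theorem \ref{thm:liouville}(2). Applying $\varepsilon$ to the first factor and setting $x=0$ are graded algebra maps, and they send $\mu_b$ to $m_b$ and $m_b$ to $\pm G_b$. A factorization of $\mu_b$ or $m_b$ would therefore put $G_b$ in $\fm^2$.

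(2) We use induction on $|t|$. The ring $\cR$ is a polynomial ring, so by \eqref{eqn:W} and (1) the branches of $t$ and $t'$ can be matched so that $\mu_b$ is a scalar multiple of $\mu_{b'}$. Now consult \eqref{eqn:table}. The element $\mu_b$ involves $x$ exactly for the types $\le$ and $>$, since $\nabla H_b=W_b\ne0$. It has a nonzero part of inner degree $0$ exactly for the types $\ge$ and $>$. Hence $b$ and $b'$ have the same type. Removing the part of inner degree $0$ and setting $x=0$ shows that $H_b$ is a scalar multiple of $H_{b'}$. The same then holds for $W_b$ and $W_{b'}$, so $b\cong b'$ by induction.

(3) Apply $\nabla$ and repeat this argument with the factors $m_b$ of $w_t$. Only the types $\le$ and $\ge$ occur, and the presence of $x$ tells them apart.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Theorem \ref{thm:pointed} gives $W_{(T,v)}=W_{(T',v')}$, and Proposition \ref{prp:unique}(2) gives the isomorphism.
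\end{proof}

\section{Two Families of Oriented Trees}\label{sec:families}

We now give two situations in which equal enumerators force the common branches to exist.

\subsection{Trees with a Complete Vertex}

\begin{definition}
A pointed tree $(T,v)$ with at least three vertices is \textit{complete} if, whenever it has a branch with $d\ge2$ vertices, its branches with fewer than $d$ vertices have at least $d$ vertices in total. We then call $v$ a \textit{complete vertex} of $T$.
\end{definition}

\begin{example}
The branch sizes $1,1,2,4,8,\ldots,2^r$ are allowed, as are $1,1,1,3,3,3,10$. The condition concerns only these sizes, so the branches themselves can be any trees.
\end{example}

\begin{theorem}\label{thm:complete}
If two oriented trees $T$ and $T'$ each have a complete vertex and $K_T=K_{T'}$, then $T\cong T'$.
\end{theorem}

\begin{proof}
By \eqref{eqn:KG} it is enough to prove the following: if $t$ and $t'$ are complete pointed oriented trees on $n$ vertices, $\lambda\neq0$, and
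\[
F=G_t-\lambda G_{t'}\in\fm^2,
\]
then $t\cong t'$. We use induction on the largest size $d$ of a branch of $t$ or $t'$. By Lemma \ref{lem:nabla}(3), $F\in\cA_d$.

Suppose that $d=1$. Put $p=M_1$ and $y=p+x$, so that $F=\gamma p^n$ for a scalar $\gamma$. Let $t$ have $a$ branches of type $\le$, and let $t'$ have $a'$. Dividing $\nabla F=w_t-\lambda w_{t'}$ by $x=y-p$ gives
\[
\gamma\,(y^{n-1}+y^{n-2}p+\cdots+p^{n-1})=y^a(-p)^{n-1-a}-\lambda\,y^{a'}(-p)^{n-1-a'} .
\]
The elements $y$ and $p$ are algebraically independent and $n\ge3$. Hence $\gamma=0$ and $a=a'$, so $t\cong t'$.

Now let $d\ge2$. Say that $t$ has $r$ branches of size $d$ and $t'$ has $r'$. By symmetry assume $r\ge r'$, so $r\ge1$. Let $s$ and $s'$ be obtained from $t$ and $t'$ by deleting these branches. Completeness gives $|s|\ge d+1$.

By Theorem \ref{thm:liouville}(2), there is a primitive $\xi$ of degree $d$ with $\xi(G_b)\ne0$ for every deleted branch $b$. For those branches $\partial_\xi m_b=\pm\xi(G_b)$ is a nonzero constant, and for all other branches $\partial_\xi m_b=0$. Therefore
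\[
\nabla\partial_\xi^rF=\partial_\xi^r(w_t-\lambda w_{t'})=\gamma\,w_s-\gamma'\,w_{s'} ,
\]
where $\gamma\ne0$, and $\gamma'=0$ unless $r=r'$. Since $\partial_\xi^rF$ is homogeneous of degree $|s|>0$,
\[
\partial_\xi^rF=\gamma\,G_s-\gamma'\,G_{s'} .
\]
This element lies in $\cA_d$ and has degree greater than $d$, so it lies in $\fm^2$. As $G_s\notin\fm^2$, we have $\gamma'\ne0$ and $r=r'$. Both $s$ and $s'$ are complete, so $s\cong s'$ by induction.

It follows that $w_s$ divides both $w_t$ and $w_{t'}$, and hence $\nabla F$. Since $F\in\cA_d\subseteq\cA_{|s|-1}$, Theorem \ref{thm:liouville}(1) gives $F=0$. Finally $t\cong t'$ by Proposition \ref{prp:unique}(3).
\end{proof}

\subsection{Trees with an Off-Center Principal Ideal}

For a vertex $v$ of an oriented tree $T$, let $I_v=\{u\in T:u\le v\}$ be its principal ideal. This set is connected, so each component $g$ of $T\setminus I_v$ is joined to it by exactly one edge, and that edge goes up from $I_v$. Thus $g$ is a branch of type $\ge$ at some vertex of $I_v$.

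\begin{lemma}\label{lem:lead}
As a polynomial in $x$, the summand $w_{(T,v)}$ has degree $|I_v|$ and leading coefficient $\prod_g(-G_g)$, where $g$ runs over the components of $T\setminus I_v$.
\end{lemma}

\begin{proof}
A branch $b$ of type $\ge$ at $v$ is itself such a component, and it contributes the factor $-G_b$. A branch of type $\le$ contributes $G_b^+=G_b+w_b$, which has the same leading term in $x$ as $w_b$. The lemma follows by induction.
\end{proof}

\begin{theorem}\label{thm:ideal}
Let $T$ be an oriented tree on $n$ vertices with a unique largest principal ideal $I_v$. Suppose that some component of $T\setminus I_v$ has at least $(n-1)/2$ vertices. Then every labeled tree $T'$ with $K_{T'}=K_T$ is isomorphic to $T$.
\end{theorem}

\begin{proof}
The coefficient of $M_{(n)}$ in $K_{T'}$ is nonzero, so $T'$ has no strict edge and is an oriented tree.

Liu and Weselcouch give a linear functional on $\qsym$ whose value on $K_Q$, for a poset $Q$ with weak edges, is $1$ if $Q$ has exactly one maximal element and $0$ otherwise \cite[Section 3.1]{LW}. In the expansion $\Delta K_T=\sum_IK_I\otimes K_{T\setminus I}$ over order ideals $I$, apply this functional on the left and evaluate on one letter $q$ on the right. The result is $\sum_{u\in T}q^{\,n-|I_u|}$. Hence $T'$ also has a unique largest principal ideal $I_{v'}$, and $|I_{v'}|=|I_v|$.

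In the coordinates $X$, $x$, $Y$, the definition of the pointed enumerator gives
\[
\sum_{u\in T}W_{(T,u)}=x\,\frac{\partial}{\partial x}K_T(X,x,Y).
\]
So $K_T$ determines this sum, and therefore it determines the part of inner degree $n$, which is $1\otimes\sum_uw_{(T,u)}$. Compare the leading coefficients in $x$ for $T$ and $T'$. By Lemma \ref{lem:lead},
\[
\prod_g(-G_g)=\prod_{g'}(-G_{g'}),
\]
where $g$ and $g'$ run over the components of $T\setminus I_v$ and $T'\setminus I_{v'}$. By unique factorization and Proposition \ref{prp:unique}, each $g$ is isomorphic to some $g'$ as a pointed tree, and both are branches of type $\ge$. Corollary \ref{cor:half}, applied to the largest $g$, finishes the proof.
\end{proof}

Reversing compositions sends $K_T$ to the enumerator of the dual tree, so the theorem also holds for principal filters.

\begin{example}
Let $A$ be any oriented tree without a greatest element, and let $h<|A|$ be the size of a largest principal ideal of $A$. Take a chain with $h+2$ elements and join its least element by an upward edge to any vertex of $A$. Principal ideals of vertices of $A$ grow by at most one element, so the chain is the unique largest principal ideal. Its complement $A$ has at least $(n-1)/2$ vertices. Thus the new tree is determined by its enumerator.
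\end{example}

\section{Rigidity in Other Algebras}\label{sec:other}

\subsection{NCQSym}

Ordering the elements of $P$ and reading \eqref{eqn:K} in non-commuting variables lifts $K_P$ to $\ncqsym$. The projection $\rho:\ncqsym\to\qsym$ of \cite{Lazzeroni} forgets which variable came from which element. The pointed enumerator lies between the two, as it remembers the variable of $v$ only. Theorem \ref{thm:pointed} says that once enough tree branches are attached at $v$, this much information survives the projection.

\subsection{Chromatic Quasisymmetric Functions}

The chromatic quasisymmetric function of an oriented tree $T$ lies in $\qsym[q]$. Its leading coefficient in $q$ is the enumerator of $T$ with all edges made strict, and this determines $K_T$ \cite[Section 2.2]{ADM}. So Theorems \ref{thm:rigid}, \ref{thm:complete} and \ref{thm:ideal}, restricted to oriented trees, also hold for the chromatic quasisymmetric function.

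\subsection{The Indecomposables of QSym}

The proof of Theorem \ref{thm:complete} uses only the line spanned by $K_T$ in $\fm/\fm^2$, and one may ask whether this line distinguishes all oriented trees. Our method applies as soon as two summands are known to have a large common factor. We have not found a way to force such a factor in general, for instance when a centroid has two long branches and little else. Forcing one in every case is what remains of the question of Hasebe and Tsujie.

\begin{thebibliography}{99}

\bibitem{AbS} J.~Ablinger and C.~Schneider, \emph{Algebraic independence of sequences generated by (cyclotomic) harmonic sums}, Ann. Comb. 22 (2018), 213--244.

\bibitem{AS} P.~Alexandersson and R.~Sulzgruber, \emph{$P$-partitions and $p$-positivity}, Int. Math. Res. Not. (2021), no.~14, 10848--10907.

\bibitem{AWvW} F.~Aliniaeifard, V.~Wang and S.~van Willigenburg, \emph{$P$-partition power sums}, arXiv:2112.06457.

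\bibitem{ADM} J.-C.~Aval, K.~Djenabou and P.~R.~W.~McNamara, \emph{Quasisymmetric functions distinguishing trees}, arXiv:2201.11763.

\bibitem{BDHMN} C.~Ballantine, Z.~Daugherty, A.~Hicks, S.~Mason and E.~Niese, \emph{On quasisymmetric power sums}, J. Combin. Theory Ser. A 175 (2020), 105273.

\bibitem{BTvW} L.~J.~Billera, H.~Thomas and S.~van Willigenburg, \emph{Decomposable compositions, symmetric quasisymmetric functions and equality of ribbon Schur functions}, Adv. Math. 204 (2006), 204--240.

\bibitem{Gessel} I.~M.~Gessel, \emph{Multipartite $P$-partitions and inner products of skew Schur functions}, Contemp. Math. 34 (1984), 289--317.

\bibitem{HT} T.~Hasebe and S.~Tsujie, \emph{Order quasisymmetric functions distinguish rooted trees}, J. Algebraic Combin. 46 (2017), 499--515.

\bibitem{Karr} M.~Karr, \emph{Summation in finite terms}, J. ACM 28 (1981), 305--350.

\bibitem{Lazzeroni} A.~Lazzeroni, \emph{Powersum bases in quasisymmetric functions and quasisymmetric functions in non-commuting variables}, arXiv:2210.17476.

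\bibitem{LW} R.~I.~Liu and M.~Weselcouch, \emph{$P$-partitions and quasisymmetric power sums}, arXiv:1903.00551.

\bibitem{LoW} N.~A.~Loehr and G.~S.~Warrington, \emph{A rooted variant of Stanley's chromatic symmetric function}, arXiv:2206.05392.

\bibitem{MR} C.~Malvenuto and C.~Reutenauer, \emph{Duality between quasi-symmetric functions and the Solomon descent algebra}, J. Algebra 177 (1995), 967--982.

\bibitem{MW} P.~R.~W.~McNamara and R.~E.~Ward, \emph{Equality of $P$-partition generating functions}, Ann. Comb. 18 (2014), 489--514.

\bibitem{PS} P.~Paule and C.~Schneider, \emph{Towards a symbolic summation theory for unspecified sequences}, arXiv:1809.06578.

\bibitem{Radford} D.~E.~Radford, \emph{A natural ring basis for the shuffle algebra and an application to group schemes}, J. Algebra 58 (1979), 432--454.

\bibitem{Stanley} R.~P.~Stanley, \emph{A symmetric function generalization of the chromatic polynomial of a graph}, Adv. Math. 111 (1995), 166--194.

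\end{thebibliography}

\end{document}
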